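# A short proof of sharp entrywise bounds for truncated kernel matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Modell (2024) stated bounds on the largest entry of the error made by truncating the eigendecomposition of a random kernel matrix. We show that the theorem is false as printed, and we give a short, self-contained proof of the corrected theorem. The corrected theorem keeps the original ranks and decay hypotheses and drops the regularity hypothesis. Its exponents are optimal, and it implies the printed bound for every choice of parameters for which that bound is true. The proof consists of a Cauchy–Schwarz argument and one moment recursion.

## 1. Introduction

### Setting

We use the setting of [M]. Let $x_1,\dots,x_n$ be i.i.d. with law $\rho$. Let $k$ be a bounded, continuous, positive semidefinite kernel with Mercer expansion

$$k(x,y)=\sum_{j\ge1}\lambda_ju_j(x)u_j(y),\qquad \lambda_1\ge\lambda_2\ge\dots\ge0,$$

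where the $u_j$ are orthonormal in $L^2(\rho)$. The matrix $K=(k(x_i,x_j))$ has eigenvalues $\hat\lambda_1\ge\dots\ge\hat\lambda_n$ and orthonormal eigenvectors $\hat u_l$. For $d<n$ put

$$\hat K_d=\sum_{l\le d}\hat\lambda_l\hat u_l\hat u_l^\top,\qquad \mathcal E_d=\max_{i,j}\,|(K-\hat K_d)_{ij}|.$$

For $d\ge n$ the error is zero. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(n^{-c})$ for every $c>0$. The hypotheses of [M] are as follows.

- **(P)** $\lambda_j=O(j^{-\alpha})$ and $\|u_j\|_\infty=O(j^r)$, with $r\ge0$ and $\alpha>2r+1$.
- **(E)** $\lambda_j=O(e^{-\beta j^\gamma})$ and $\|u_j\|_\infty=O(e^{sj^\gamma})$, with $\beta>2s\ge0$ and $0<\gamma\le1$.
- **(R)** $\Delta_i:=\max_{j\ge i}(\lambda_j-\lambda_{j+1})=\Omega(\lambda_i^a)$ and $\Gamma_i:=\sum_{j>i}(\int u_j\,d\rho)^2=O(\lambda_i^b)$, with $1\le a<b/16$.

### The previous result

**Claim ([M, Theorem 1]).** *Assume (R). Under (P), if $d=\Omega(n^{1/\alpha})$, then $\mathcal E_d=O(n^{-(\alpha-1)/\alpha}\log n)$ w.o.p. Under (E), if $\beta d^\gamma>\log n$, then $\mathcal E_d=O(1/n)$ w.o.p.*

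Appendix B of [M] uses the last rank condition in the stronger form $\beta d^\gamma\ge(1+\varepsilon)\log n$, for a fixed $\varepsilon>0$. We call this the *slack reading*, and we treat both readings.

The argument in [M] goes through eigenvector delocalisation. It uses relative eigenvalue concentration, a principal-minor identity, Talagrand's inequality, the Davis–Kahan theorem and a net argument. I know of no other proof and no earlier correction.

**The Claim cannot be proved verbatim, because it is false** (Theorem 2). The following is its corrected form.

### Results

**Theorem 1.** *The following hold w.o.p., without assuming (R).*

*(a) Under (P), if $d=\Omega(n^{1/\alpha})$, then $\mathcal E_d=O\big(n^{-(\alpha-1-2r)/\alpha}\big)$.*

*(b) Under (E), if $\beta d^\gamma>\log n$, then $\mathcal E_d=O\big(n^{-1+2s/\beta}(\log n)^{1/\gamma}\big)$.*

*(c) Under (E) with $s=0$, if $\beta d^\gamma\ge\log n+\gamma^{-1}\log\log n$, then $\mathcal E_d=O(1/n)$.*

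*For a dot-product kernel and the uniform measure on a sphere, all three conclusions hold with $r=s=0$, whatever the growth of the eigenfunctions.*

**Theorem 2.** *For every admissible choice of the parameters in (P) or (E), there is a fixed pair $(k,\rho)$ on a compact subset of $\mathbb R$ that satisfies that hypothesis and (R), and has the following property.*

*(a) Under (P): for any $c>0$ and $d=\lceil cn^{1/\alpha}\rceil$, w.o.p. $\mathcal E_d=\Omega\big(n^{-(\alpha-1-2r)/\alpha}\big)$.*

*(b) Under (E) with $s>0$: let $1\le\theta<\beta/(2s)$, and let $d$ be the least integer with $\beta d^\gamma>\theta\log n$. Then w.o.p. $\mathcal E_d=\Omega\big(n^{-\theta(1-2s/\beta)}(\log n)^{-1/\gamma}\big)$.*

*(c) Under (E) with $s=0$: along a sequence of pairs $(n,d)$ with $n\to\infty$ and $\beta d^\gamma>\log n$, we have $\mathcal E_d=\Omega\big((\log n)^{1/\gamma}/n\big)$ with probability tending to one.*

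Together these decide every case of the Claim.

| Case | Status of the Claim | Reason |
|---|---|---|
| (P), $r=0$ | True, even without the logarithm | Theorem 1(a) |
| (P), $r>0$ | False by a power of $n$ | Theorem 2(a) |
| (E), $s=0$, slack reading | True | Theorem 1(c) |
| (E), $s=0$, literal reading | False by a factor $(\log n)^{1/\gamma}$ | Theorem 2(c) |
| (E), $s>0$, literal reading or small slack | False by a power of $n$ | Theorem 2(b) |

For example, at $\alpha=4$ and $r=1$ the claimed rate is $n^{-3/4}\log n$, while the true worst-case rate is $n^{-1/4}$.

The claimed error rates can also be kept for all parameters by raising the rank.

**Theorem 3.** *The following hold w.o.p., without assuming (R).*

*(a) Under (P), if $d=\Omega(n^\eta)$ with $\eta=\frac{\alpha-1}{\alpha(\alpha-1-2r)}$, then $\mathcal E_d=O(n^{-(\alpha-1)/\alpha})$.*

*(b) Under (E), if $(\beta-2s)d^\gamma\ge(1+\varepsilon)\log n$ for a fixed $\varepsilon>0$, then $\mathcal E_d=O(1/n)$.*

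### What is new and what is borrowed

The contributions are the corrected theorem, the counterexamples, and a proof that needs no delocalisation, eigengaps or quoted concentration inequality. Section 2 is the entire proof of Theorem 1.

The tools are known, and we reprove them in the form needed.

- Step 2 adapts the comparison of regularised covariances that Rudi, Canas and Rosasco [RCR] used for the reconstruction error of kernel PCA and for support estimation. They require regularisation $t\gtrsim(\log n)/n$, whereas we take $t$ of order $1/n$ or smaller.
- Up to a factor of 2, the quantity $F(t)/t$ below is the maximal ridge leverage score; see [B, PBV].
- Step 3 is an inequality of Rudelson's type [R]. We prove it by the exchangeable-pairs method of Mackey, Jordan, Chen, Farrell and Tropp [MJCFT], which builds on work of Stein and Chatterjee. Inequality (3) is their mean value trace inequality.

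## 2. Proof of Theorem 1

For $t>0$ define

$$F(t)=\sup_x\sum_j\min(\lambda_j,t)\,u_j(x)^2,\qquad \kappa=\frac{F(t)}{nt}.$$

**Proposition.** *If $t>0$ and $t\ge\lambda_{d+1}$, then for every integer $p\ge1$,*

$$\mathbb P\big(\mathcal E_d>6F(t)\big)\le n(40p\kappa)^p.$$

*In particular, if $\kappa=O(n^{-\delta})$ for some $\delta>0$, then $\mathcal E_d\le6F(t)$ w.o.p.*

**Proof.** Let $\phi(x)=(\sqrt{\lambda_j}\,u_j(x))_j\in\ell^2$, and let $\Phi$ have rows $\phi(x_i)^\top$, so that $K=\Phi\Phi^\top$. Put

$$\hat\Sigma=\tfrac1n\Phi^\top\Phi,\qquad \Sigma=\mathbb E\hat\Sigma=\operatorname{diag}(\lambda_j),\qquad B=\Sigma+tI,\qquad X=B^{-1/2}(\hat\Sigma-\Sigma)B^{-1/2}.$$

Since $\lambda/(\lambda+t)\le\min(\lambda,t)/t$, for every $x$ we have

$$\langle\phi(x),B^{-1}\phi(x)\rangle\le F(t)/t.\tag{1}$$

**Step 1: only the diagonal matters.** Take the singular value decomposition of $\Phi$. Let $Q$ project onto the orthogonal complement of its first $d$ right singular vectors. Then $K-\hat K_d=\Phi Q\Phi^\top$ has entries $\langle Q\phi(x_i),Q\phi(x_j)\rangle$. Hence

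$$\mathcal E_d=\max_i\|Q\phi(x_i)\|^2.$$

Moreover, $\langle f,\hat\Sigma f\rangle\le\hat\lambda_{d+1}/n$ for every unit vector $f$ in the range of $Q$.

**Step 2: if $\|X\|\le\frac12$, then $\mathcal E_d\le6F(t)$.** The assumption says that

$$\tfrac12B\preceq\hat\Sigma+tI\preceq\tfrac32B.$$

By the upper bound and the min–max principle, $\hat\lambda_{d+1}/n+t\le\frac32(\lambda_{d+1}+t)\le3t$. By the lower bound, every unit vector $f$ in the range of $Q$ then satisfies $\langle f,Bf\rangle\le6t$. Cauchy–Schwarz and (1) give

$$\langle f,\phi(x)\rangle^2\le\langle f,Bf\rangle\,\langle\phi(x),B^{-1}\phi(x)\rangle\le6F(t).$$

Taking the supremum over $f$ gives $\|Q\phi(x)\|^2\le6F(t)$ for every $x$.

**Step 3: $\mathbb P(\|X\|>\frac12)\le n(40p\kappa)^p$.** We may assume $40p\kappa\le1$. Write

$$X=\sum_{i=1}^nY_i-A,\qquad Y_i=\tfrac1nB^{-1/2}\phi(x_i)\phi(x_i)^\top B^{-1/2},\qquad A=n\,\mathbb EY_1=\Sigma B^{-1}\preceq I.$$

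Each $Y_i$ is positive semidefinite, with trace at most $\kappa$ by (1). Thus $Y_i^2\preceq\kappa Y_i$, and $X$ has trace norm at most $2n\kappa$. The moments $M_q=\mathbb E\operatorname{tr}X^q$ are therefore finite, and independence gives $M_2\le n\kappa^2$.

Let $X'$ be $X$ with $Y_1$ replaced by an independent copy $Y_1'$. Let $q\ge2$ be even. The summands are identically distributed and $(X,X')$ has the same law as $(X',X)$, so

$$M_{q+2}=n\,\mathbb E\operatorname{tr}\big[(Y_1-Y_1')X^{q+1}\big]=\frac n2\,\mathbb E\operatorname{tr}\big[(X-X')(X^{q+1}-X'^{\,q+1})\big].\tag{2}$$

We next show that

$$\operatorname{tr}\big[(X-X')(X^{q+1}-X'^{\,q+1})\big]\le\frac{q+1}2\operatorname{tr}\big[(X-X')^2(X^q+X'^{\,q})\big].\tag{3}$$

For real numbers $a,b$ in place of $X,X'$, this is the trapezoid bound for the integral of the convex function $z^q$ between $a$ and $b$. For operators, take orthonormal eigenbases $Xf_i=a_if_i$ and $X'g_j=b_jg_j$. Multiply the scalar inequality for $(a_i,b_j)$ by $\langle f_i,g_j\rangle^2$ and sum over $i,j$. This gives (3).

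Now $(X-X')^2\preceq2Y_1^2+2Y_1'^{\,2}\preceq2\kappa(Y_1+Y_1')$ and $X^q\succeq0$. Put $h=(q+1)\kappa$. Then (2), (3) and the symmetry of $(X,X')$ yield

$$M_{q+2}\le hn\,\mathbb E\operatorname{tr}\big[(Y_1+Y_1')X^q\big]=h\,\mathbb E\operatorname{tr}\big[(X+2A)X^q\big]\le h\,(M_{q+1}+2M_q).$$

Since $2z^{q+1}\le z^{q+2}+z^q$ for real $z$, we have $2M_{q+1}\le M_{q+2}+M_q$. For $q\le2p-2$ we have $h\le2p\kappa\le1$, so

$$M_{q+2}\le5hM_q\le10p\kappa\,M_q.$$

Hence $M_{2p}\le n(10p\kappa)^p$. Markov's inequality gives $\mathbb P(\|X\|>\frac12)\le4^pM_{2p}\le n(40p\kappa)^p$. ∎

**The rates.** For every $m$,

$$F(t)\le t\sum_{j\le m}\|u_j\|_\infty^2+\sum_{j>m}\lambda_j\|u_j\|_\infty^2.$$

Also, for fixed $b>0$ and all $m\ge1$,

$$\sum_{j>m}e^{-bj^\gamma}\le m\int_1^\infty e^{-bm^\gamma y^\gamma}dy\le me^{-bm^\gamma}\int_1^\infty e^{-b(y^\gamma-1)}dy\lesssim me^{-bm^\gamma}.\tag{4}$$

Take $m=\lceil t^{-1/\alpha}\rceil$ under (P), and $m=\lceil(\beta^{-1}\log(1/t))^{1/\gamma}\rceil$ under (E). For $t\le\frac12$ we obtain

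$$F(t)\lesssim\begin{cases}t^{1-(2r+1)/\alpha}&\text{under (P)},\\[2pt] t^{1-2s/\beta}\,(\log(1/t))^{1/\gamma}&\text{under (E)}.\end{cases}\tag{5}$$

In parts (a) and (b) of Theorem 1, take $t=C/n$. In part (c), take $t=C/(n(\log n)^{1/\gamma})$. In each case the rank condition gives $t\ge\lambda_{d+1}$ for a large constant $C$. By (5), $\kappa=O(n^{-\delta})$ for some $\delta>0$, and $F(t)$ satisfies the stated bound. The Proposition gives the result.

On the sphere, each eigenspace with positive eigenvalue is rotation invariant. The sum of $u_j(x)^2$ over that eigenspace is therefore constant in $x$, and it equals the dimension. So $F(t)=\sum_j\min(\lambda_j,t)$, and (5) holds with $r=s=0$. This completes the proof of Theorem 1. ∎

## 3. Counterexamples: proof of Theorem 2

### The construction

For $m\ge1$, choose powers of two $D_m\ge1$, probabilities $\pi_m\in(0,1]$ and numbers $1>\mu_1>\mu_2>\dots>0$. Require the weights $w_m=\mu_mD_m/\pi_m$ to be summable.

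Let $x=(z_1,z_2,\dots)$ have independent coordinates $z_m\in\mathbb R^{D_m}$. With probability $\pi_m$, the vector $z_m$ is uniform on $\{\pm e_1,\dots,\pm e_{D_m}\}$. Otherwise it is zero. Define

$$k(x,x')=1+\sum_mw_m\langle z_m,z_m'\rangle.$$

The sample space is a countable product of finite sets, so it is homeomorphic to a compact subset of $\mathbb R$. The kernel is bounded, continuous and positive semidefinite.

Its Mercer expansion consists of the constant function, with eigenvalue $1$, and a block of $D_m$ functions with eigenvalue $\mu_m$ for each $m$. These functions are

$$\pi_m^{-1/2}\langle\xi,z_m\rangle,$$

where $\xi$ runs over the rows of a $\pm1$ Hadamard matrix of order $D_m$. They are orthonormal because the $z_m$ are independent and centred, with covariance $(\pi_m/D_m)I$. Each has supremum norm $\pi_m^{-1/2}$.

Since $u_1=1$, we have $\Gamma_i=0$ for all $i\ge1$. In each example below, $\mu_m-\mu_{m+1}\gtrsim\mu_m^2$. Thus (R) holds with $a=2$ and any $b>32$.

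Parts (a) and (b) use the following fact. If $K$ has a principal $D\times D$ submatrix $K_S\succeq wI$ with $D>d$, then

$$\mathcal E_d\ge w\,(1-d/D).\tag{6}$$

Indeed, $(\hat K_d)_S$ vanishes on a subspace of dimension $D-d$. On that subspace, the positive semidefinite matrix $(K-\hat K_d)_S$ has the same quadratic form as $K_S$. Its trace is therefore at least $(D-d)w$, which proves (6).

### (a) Polynomial decay

Take $D_m=2^m$, $\mu_m=2^{-\alpha m}$ and $\pi_m=2^{-2rm}$. Then $w_m=D_m^{-(\alpha-1-2r)}$ is summable. Block $m$ occupies the indices $2^m\le j<2^{m+1}$, so (P) holds.

Choose $m$ with $2d\le D_m<4d$. For each $l\le D_m$, the expected number of sample points with $z_m=e_l$ is

$$\tfrac12\,nD_m^{-2r-1}\gtrsim n^{1-(2r+1)/\alpha}.$$

This is a positive power of $n$, so w.o.p. every $e_l$ occurs. Choosing one sample point for each $l$ gives $K_S\succeq w_mI$. By (6),

$$\mathcal E_d\ge w_m/2\gtrsim n^{-(\alpha-1-2r)/\alpha}.\qquad∎$$

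### (b) Exponential decay with $s>0$

Take $D_m=1$, $\mu_m=e^{-\beta m^\gamma}$ and $\pi_m=e^{-2sm^\gamma}$. Then $w_m=e^{-(\beta-2s)m^\gamma}$ is summable and (E) holds.

Since $\prod_l(1-\pi_l)>0$, the point with $z_m=1$ and all other coordinates zero has mass $\gtrsim\pi_m$. We have $\beta(d+1)^\gamma=\theta\log n+O(1)$, so $n\pi_{d+1}\gtrsim n^{1-2s\theta/\beta}$, again a positive power of $n$. Thus w.o.p. the sample contains these points for all $m\le d+1$. They give $K_S\succeq w_{d+1}I$. By (6),

$$\mathcal E_d\ge\frac{w_{d+1}}{d+1}\gtrsim n^{-\theta(1-2s/\beta)}(\log n)^{-1/\gamma}.\qquad∎$$

### (c) Exponential decay with $s=0$

Take $\pi_m=1$, $d_m=D_1+\dots+D_m$ and $\mu_m=e^{-\beta(d_m+1)^\gamma}$. The $D_m$ will be chosen inductively to grow rapidly. For any choice, the weights are summable and (E) holds with $s=0$.

Fix $D_1,\dots,D_{m-1}$ and let $D=D_m\to\infty$. Write $d=d_m$ and $w=w_m$, and let $n$ be the largest integer strictly below $e^{\beta d^\gamma}$. Then $n\mu_m\le1$. Once $D\ge d/2$ and $n$ is large,

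$$D\asymp(\log n)^{1/\gamma},\qquad w\asymp(\log n)^{1/\gamma}/n,$$

with constants depending only on $\beta$ and $\gamma$. We show that $\mathcal E_d\ge w/2$ with probability close to one.

First omit the blocks after $m$. The kernel matrix becomes $K_0=WW^\top$, where $W=(V,\sqrt w\,Z)$ has $d+1$ columns. The rows of $Z$ are the sampled $z_m$. The rows of $V$ are the sampled vectors $(1,\sqrt{w_1}z_1,\dots,\sqrt{w_{m-1}}z_{m-1})$, which are bounded and have fixed dimension. The matrix $N=Z^\top Z=\operatorname{diag}(n_1,\dots,n_D)$ records multinomial counts.

With probability tending to one, the following hold.

1. $V^\top V\succeq cnI$ for a fixed $c>0$, by the law of large numbers.
2. $\|V^\top Z\|^2\le n^{9/8}$, by Markov's inequality, since $\mathbb E\|V^\top Z\|_F^2=O(n)$.
3. Every count is at least $n/(2D)$, by Chebyshev's inequality.
4. Any two counts differ by at least $n^{1/4}$. Indeed, given $n_i+n_j=L\ge n/D$, the count $n_i$ is $\mathrm{Bin}(L,\frac12)$, whose atoms are $O(L^{-1/2})$. A union bound over pairs gives $O(D^{5/2}n^{-1/4})=o(1)$.

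By the singular value decomposition, a rank-$d$ truncation of $K_0$ leaves the residual $yy^\top$ with $y=Vf+\sqrt w\,Zg$. Here $(f,g)$ is a unit eigenvector of $W^\top W$ for its least eigenvalue $\nu$. Note that $\nu\le w\min_ln_l\le n\mu_m\le1$. The eigenvector equations are

$$f=-\sqrt w\,(V^\top V-\nu I)^{-1}V^\top Zg,\qquad \Big(N-\frac\nu wI\Big)g=-w^{-1/2}Z^\top Vf.$$

By properties 1 and 2, $\|f\|=o(\sqrt w)$ and $\|(N-\frac\nu wI)g\|=O(n^{1/8})$. By property 4, all counts except at most one lie at distance at least $n^{1/4}/2$ from $\nu/w$. Hence some coordinate satisfies $|g_l|=1-o(1)$. By property 3, some sample point $i$ has $z_m=\pm e_l$. At that point $y_i^2\ge(1-o(1))w$.

We can therefore fix $D_m$ so large that, with probability at least $1-1/m$, every rank-$d$ truncation of $K_0$ has error at least $3w/4$.

It remains to restore the later blocks. They change each entry by at most

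$$\sum_{l>m}w_l\le\sum_{j\ge D_{m+1}}je^{-\beta j^\gamma},$$

which tends to zero as $D_{m+1}\to\infty$, whatever the later choices. Now $n$ is fixed and $K_0$ takes finitely many values. By compactness of the orthogonal group, any limit of rank-$d$ truncations of matrices tending to $K_0$ is a rank-$d$ truncation of $K_0$. So, for all sufficiently large $D_{m+1}$, we have $\mathcal E_d\ge w/2$ with probability at least $1-1/m$. Continuing inductively proves (c). ∎

## 4. Proof of Theorem 3

For large ranks we use one more elementary bound. Put $\sigma_m=\sum_{j>m}\lambda_j$. If $\ell\ge1$, $m+\ell\le d+1$ and $\tau>0$, then

$$\mathbb P(\mathcal E_d>\tau)\le\Big(\frac{en\sigma_m}{\ell\tau}\Big)^\ell.\tag{7}$$

To prove it, let $T$ be the kernel matrix of $\sum_{j>m}\lambda_ju_j(x)u_j(y)$. Since $K-T$ has rank at most $m$, we have $\mathcal E_d\le\hat\lambda_{d+1}\le\lambda_\ell(T)$. Now $\lambda_\ell(T)^\ell$ is at most the $\ell$-th elementary symmetric function of the eigenvalues of $T$, which equals the sum of its principal $\ell\times\ell$ minors. By Hadamard's determinant inequality and independence, each minor has expectation at most $\sigma_m^\ell$. Markov's inequality and $\binom n\ell\le(en/\ell)^\ell$ give (7).

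**(a)** If $\eta(2r+1)<1$, apply the Proposition with $t=Cn^{-\eta\alpha}$. By (5), $F(t)\lesssim n^{-(\alpha-1)/\alpha}$ and $\kappa\lesssim n^{\eta(2r+1)-1}$, as required.

If $\eta(2r+1)\ge1$, apply (7) with $m=\ell=\lfloor d/2\rfloor$ and $\tau=Cnd^{-\alpha}$. For large $C$ the failure probability is at most $e^{-\ell}$, and

$$\tau\lesssim n^{1-\eta\alpha}\le n^{-\eta(\alpha-1-2r)}=n^{-(\alpha-1)/\alpha}.$$

**(b)** If $4s<\beta$, decrease $\varepsilon$ so that $2s(1+\varepsilon)<\beta-2s$. Apply the Proposition with $t=Cn^{-(1+\varepsilon)\beta/(\beta-2s)}$. By (5), $F(t)\lesssim n^{-1-\varepsilon}(\log n)^{1/\gamma}$ and $\kappa=O(n^{-\delta})$ for some $\delta>0$.

If $4s\ge\beta$, then $\beta d^\gamma\ge2(1+\varepsilon)\log n$. Fix any $\ell$ and put $m=d+1-\ell$. By (4), $\sigma_m=O(n^{-2-\varepsilon})$. Then (7) gives $\mathbb P(\mathcal E_d>1/n)=O(n^{-\varepsilon\ell})$, and $\ell$ is arbitrary. ∎

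## 5. Two remarks on the original paper

**Where the argument fails.** In [M, Section 4], the vector $y=(k(x_1,x_i))_{i\ge2}$ is projected onto a span $H$ of eigenvectors, with indices above $d$, of the minor $\tilde K=(k(x_i,x_j))_{i,j\ge2}$. A concentration lemma for a fixed subspace is used to conclude that $\|\pi_Hy\|^2=\Omega(n)$. However, $H$ depends on the same sample points as $y$, so the lemma does not apply. In fact $K\succeq0$ implies $yy^\top\preceq k(x_1,x_1)\tilde K$. By interlacing and Step 2,

$$\|\pi_Hy\|^2\le k(x_1,x_1)\,\hat\lambda_{d+1}=O(1)\quad\text{w.o.p.}$$

**The two examples in [M].** For dot-product kernels on spheres [M, Proposition 2], Theorem 1 gives the claimed rates, with the slack reading under (E). The Gaussian kernel with Gaussian data [M, Proposition 1] does not actually satisfy (E). That hypothesis implies $\sum_j\lambda_j\|u_j\|_\infty^2<\infty$, which confines the vectors $\phi(x)$ to a compact subset of $\ell^2$. For the Gaussian kernel, infinitely many widely separated points have unit feature vectors that are pairwise nearly orthogonal, which is impossible in a compact set.
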